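\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\hhat}{{\widehat{\mathbb{H}}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ram}{\mathrm{ram}}

\title{\bf Deficient values of semiregular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

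\begin{abstract}
Semiregular functions, introduced by C. Stoppato, are the meromorphic functions of slice regular quaternionic analysis. In 2020 C. Bisi and J. Winkelmann showed that they can omit a whole plane, so that Nevanlinna's defect relation fails for quaternionic values. In 2026 P.-C. Hu and Y. Luan derived from Cartan's theorem an inequality for values that are in general position with respect to the function.
Here we prove a Second Main Theorem with the classical constant $2$, with a ramification term and with no hypothesis of general position. Its targets are the oriented round 2-spheres, points included. We then solve the corresponding inverse problem completely, determining all the defects and ramification indices that can occur: this is the quaternionic analog of Drasin's theorem. Finally, with defects computed outside sets of radii of finite measure, the sets of deficient values turn out to be exactly the countable unions of points, circles and 2-spheres.
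\end{abstract}


\section{Introduction}

Let $\hh$ be the algebra of quaternions, let $\s=\{q\in\hh: q^2=-1\}$ and let $\hhat=\hh\cup\{\infty\}$. Following Gentili and Struppa \cite{GS}, a function $f$ is \emph{(slice) regular} if $(\partial_x+I\partial_y)f(x+Iy)=0$ for each $I\in\s$. Regular functions on $\hh$ form a ring under the product $*$ that extends the multiplication of polynomials $\sum q^na_n$. Stoppato \cite{St} classified their singularities and called \emph{semiregular} the functions with no singularities other than poles. She studied them through the quotients
$$g^{-*}*h=(g^s)^{-1}\,g^c*h,$$
where $g^c$ is the regular conjugate and the \emph{symmetrization} $g^s=g*g^c$ is central. In this way she proved that semiregular functions form a division ring, and she deduced a Casorati-Weierstrass Theorem.

In one complex variable, the line of research that starts with the Casorati-Weierstrass Theorem culminates in the next result. The necessity is Nevanlinna's defect relation (see \cite{Ha}), while the sufficiency is Drasin's solution of the inverse problem \cite{Dr}.

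\begin{theorem}[Nevanlinna, Drasin]\label{classical}
Two functions $\delta,\theta:\cc\cup\{\infty\}\to[0,1]$ are the defect and the ramification index of a transcendental meromorphic function if and only if $\delta+\theta\le1$ and $\sum_a(\delta(a)+\theta(a))\le2$.
\end{theorem}

In particular, there are only countably many deficient values. Bisi and Winkelmann \cite{BW} discovered that the quaternionic situation is different.

\begin{example}\label{plane}
The regular function $f(q)=\cos(q)j+\sin(q)k$ omits every point of the plane $\rr+i\rr$.
\end{example}

They also proved that a nonconstant entire function cannot omit five affinely independent values, and Ren and Zhao \cite{RZ} lowered this number to four. On the quantitative side, the Jensen formulae of \cite{AB,Pe} led Ammar \cite{Am} to a First Main Theorem. Hu and Luan \cite{HL} defined functions $T(r)$, $m(r,a)$, $N(r,a)$ for which the First Main Theorem always holds with bounded error, and they showed that the lemma on the logarithmic derivative fails for $f^{-*}*f'$. They also deduced from Cartan's theorem a second main inequality with truncated multiplicities. If the functions $x\mapsto|f(x)-a|^2$ of the real variable $x$ span a space of dimension $d+1$, their inequality gives $\sum_j\delta(a_j)\le d+1$, provided any $d+1$ of the functions $|f(x)-a_j|^2$ are linearly independent.

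To our knowledge, the problem of finding the quaternionic counterpart of Theorem \ref{classical} has remained open, and so has that of describing the sets of deficient values. This article solves both.

A regular function maps each sphere $x+y\s$ onto a round 2-sphere or onto a point. We take these as targets. Throughout, circles and spheres in $\hhat$ are round, and they include affine subspaces completed by $\infty$. The oriented 2-spheres and the points of $\hhat$ together form a complex quadric $\Q$. We write $S_p\subset\hhat$ for the sphere or point underlying $p\in\Q$, $\bar p$ for $p$ with the opposite orientation, and $\hat a$ for the element of $\Q$ given by $a\in\hhat$. Sections \ref{sec:algebraic} and \ref{sec:value} collect the prerequisites and attach to each $p\in\Q$ a proximity function $m_s(r,p)$, a defect $\delta_s(p)$ and a ramification index $\theta_s(p)$.

The new results start in Section \ref{sec:smt}, with the inequality
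$$\sum_j m_s(r,p_j)+N_\ram(r)\le 2T(r)+O(\log(rT(r)))$$
for arbitrary distinct $p_j\in\Q$. The idea borrowed from \cite{St} is to pass from a nonzero function to its symmetrization, which is central and still nonzero. Applied to the derivative, it provides a substitute for the Wronskian and it bypasses the failure of the lemma on the logarithmic derivative.

Section \ref{sec:structure} describes the set of deficient values and bounds their total defect. In Section \ref{sec:construction} we construct quotients $g^{-*}*h$ with prescribed behavior, which serve in Section \ref{sec:inverse} to complete the proofs of our two main results.

\begin{theorem}\label{main1}
Let $\delta,\theta:\Q\to[0,1]$ and set $e=\delta+\theta$. There exists a transcendental semiregular function on $\hh$ with $\delta_s=\delta$ and $\theta_s=\theta$ if and only if:
\begin{enumerate}
\item[(1)] $\delta(\bar p)=\delta(p)$ and $\theta(\bar p)=\theta(p)$ for all $p\in\Q$;
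\item[(2)] $\sum_{p\in\Q}e(p)\le2$;
\item[(3)] $2e(\hat a)+\sum_{p\ne\hat a,\ a\in S_p}e(p)\le2$ for all $a\in\hhat$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
A subset of $\hhat$ is the set of deficient values of a transcendental semiregular function on $\hh$ if and only if it is an at most countable union of points, circles and 2-spheres. Moreover, each such function satisfies the sharp inequality
\begin{equation}\label{sphererelation}
\sum_{S}\ \inf_{a\in S}\delta(a)\le1,
\end{equation}
where $S$ runs over all 2-spheres of $\hhat$.
\end{theorem}

Our defects disregard sets of radii of finite measure. Among these statements, the convention matters only for the ``only if'' part of Theorem \ref{main2}: see Remark \ref{convention}.


\section{Algebraic and geometric prerequisites}\label{sec:algebraic}

Let $\hh_\cc=\hh\otimes_\rr\cc\cong\cc^4$. We denote by $\imath$ its central imaginary unit, by a bar the conjugation with respect to $\imath$, and by a dot the complex bilinear extension of the scalar product of $\hh$. We always write $z=x+\imath y$. The next statement combines the local factorization \cite[Theorem 7.3]{St} with the stem functions of \cite{GP}; see \cite[Section 2]{HL}.

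\begin{proposition}\label{stem}
The restriction to $\rr$ of a semiregular function $f$ on $\hh$ extends to a meromorphic map $F:\cc\to\hh_\cc$, called the \emph{stem} of $f$. The correspondence $f\mapsto F$ is a ring isomorphism onto the meromorphic maps with $F(\bar z)=\overline{F(z)}$. The stem of the slice derivative $f'$ is $F'$. The stem of $f^s$ is the scalar function $F\cdot F$, which vanishes identically only if $f$ does.
\end{proposition}

On $\cc^6=\cc\times\hh_\cc\times\cc$ consider the Euclidean norm and the bilinear form
$$\langle(s,A,t),(s',A',t')\rangle=st'+ts'-2A\cdot A',$$
whose signature on $\rr^6$ is $(1,5)$. Let $\Q\subset\mathbb P^5$ be its null quadric. We use the same letter for a point of $\Q$ and for a vector representing it. The real points of $\Q$ are $\hat a=(1,a,|a|^2)$, for $a\in\hh$, and $\hat\infty=(0,0,1)$. For $p\in\Q$, set
$$S_p=\{a\in\hhat:\langle p,\hat a\rangle=0\}.$$
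Since $\langle\hat a,\hat b\rangle=|a-b|^2$ and $\langle\hat a,\hat\infty\rangle=1$ for $a,b\in\hh$, we have $S_{\hat a}=\{a\}$.

\begin{definition}
The \emph{lift} of $f$ is $X=\varphi\,(1,F,F\cdot F)$, where $\varphi$ is an entire function, real on $\rr$, chosen so that $X:\cc\to\cc^6$ is holomorphic and has no zeros.
\end{definition}

The curve $[X]:\cc\to\Q$ is essentially the twistor transform of \cite{GSS} and the quadratic lift of \cite{HL}. It satisfies $X(\bar z)=\overline{X(z)}$. For $a\in\hh$, the function $\langle X,\hat a\rangle/\varphi$ is the stem of $(f-a)^s$. Thus $\langle X,\hat a\rangle\not\equiv0$ if $f$ is not constant. By \cite[Proposition 3.5]{St}, we also have $f(x+y\s)=S_{X(z)}$ whenever $f$ is regular near $x+y\s$.

If $W\subseteq\rr^6$ is spanned by vectors of the form $\hat a$, then $V_W=\{a\in\hhat:\hat a\in W\}$ is a point, a pair of points, a circle, a 2-sphere or a 3-sphere according as $\dim W=1,2,3,4,5$. For $w\in\cc^6\setminus\{0\}$ and $p\in\Q$, define nonnegative functions of $\xi\in\Q$ by
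$$\lambda_w(\xi)=\log\frac{2\|\xi\|\|w\|}{|\langle\xi,w\rangle|},\qquad \ell_p(\xi)=\log\frac1{\dist(\xi,p)},$$
where $\dist(\xi,p)$ is the distance from $\xi/\|\xi\|$ to the line $\cc p$. We write $\lambda_a$ for $\lambda_{\hat a}$, and $\lambda_W$ for the minimum of $\lambda_w$ over a basis of $W$. A change of basis alters $\lambda_W$ by $O(1)$.

\begin{lemma}\label{geometry}
Let $W$ be as above.
\begin{enumerate}
\item[(1)] If $\dim W=4$, then $V_W=S_p$ for exactly two points $p,\bar p\in\Q$. They satisfy $\langle p,\bar p\rangle\ne0$ and $\lambda_W=\ell_p+\ell_{\bar p}+O(1)$. All non real points of $\Q$ arise in this way.
\item[(2)] If $\dim W\ge5$, then $\lambda_W$ is bounded.
\item[(3)] If $p\in\Q$ and $\langle p,w\rangle=0$, then $\lambda_w\ge\ell_p$. Furthermore, $\lambda_p\ge2\ell_p-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim W\geq2$, the form is negative definite on $W^\perp$. For $\dim W\ge5$, the space $W^\perp\otimes\cc$ contains no null line, which proves (2). For $\dim W=4$, it defines a projective line that meets $\Q$ at two distinct conjugate points $p,\bar p$, hence transversally. This gives the estimate for $\lambda_W$. Conversely, let $p=u+\imath v$ be a non real point of $\Q$. Then $u,v$ are independent and orthogonal, and $\langle u,u\rangle=\langle v,v\rangle$. The signature forces this number to be negative. Thus $\langle p,\bar p\rangle<0$ and $W=\{u,v\}^\perp$ has signature $(1,3)$.

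For (3), take unit vectors $\xi,p$ and write $\xi=cp+\eta$ with $\|\eta\|=\dist(\xi,p)$. Then $\langle\xi,w\rangle=\langle\eta,w\rangle$ and $2c\langle\xi,p\rangle=-\langle\eta,\eta\rangle$, where $|c|^2=1-\|\eta\|^2$.
\end{proof}

We will also need the Pl\"ucker description of $\Q$. Identify $A\in\hh_\cc$ with the matrix
$$\begin{pmatrix}A_0+\imath A_1&A_2+\imath A_3\\-A_2+\imath A_3&A_0-\imath A_1\end{pmatrix},$$
whose determinant is $A\cdot A$. If $u,v\in\cc^4$ are the rows of the $2\times4$ matrix $(G\,|\,H)$, its six minors form the vector
$$u\wedge v=(\det G,\ \operatorname{adj}(G)H,\ \det H)\in\cc^6.$$
We have $\langle u\wedge v,u'\wedge v'\rangle=\det(u,v,u',v')$, as one sees by reducing to the case where both left blocks are the identity. Hence the points $p\in\Q$ correspond to the 2-planes $E_p\subset\cc^4$, and $\cc^4=E_p\oplus E_{p'}$ if and only if $\langle p,p'\rangle\ne0$. Set
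$$\sigma(u_1,u_2,u_3,u_4)=(-\bar u_2,\bar u_1,-\bar u_4,\bar u_3),\qquad Y^\sigma(z)=\sigma Y(\bar z).$$

\begin{remark}\label{quotient}
If $Y:\cc\to\cc^4$ is entire, then $Y,Y^\sigma$ are the rows of $(G\,|\,H)$, where $G,H$ are the stems of two regular functions $g,h$ on $\hh$. If $Y\wedge Y^\sigma$ defines a nonconstant curve in $\Q$, then $g\not\equiv0$ and $Y\wedge Y^\sigma$ is an entire multiple of the lift of $g^{-*}*h$.
\end{remark}


\section{Prerequisites on value distribution}\label{sec:value}

From now on, $f$ is a nonconstant semiregular function on $\hh$, with lift $X$. Functions on $\Q$ are tacitly composed with $X$. For $r\ge1$, let $M_r$ denote the mean over $|z|=r$. The counting function of a divisor $\nu$ on $\cc$ is $\nu(0)\log r+\sum_{z\neq0}\nu(z)\log^+(r/|z|)$.

For $a\in\hhat$, let $N(r,a)$ be half the counting function of the zeros of $\langle X,\hat a\rangle$, and let
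$$T(r)=\tfrac12M_r\log\|X\|,\qquad m(r,a)=\tfrac12M_r\lambda_a.$$
Up to bounded terms, these are the functions of \cite{HL}. Jensen's formula gives the First Main Theorem
\begin{equation}\label{fmt}
m(r,a)+N(r,a)=T(r)+O(1).
\end{equation}
We call $f$ \emph{transcendental} if its stem is not rational; in this case $\log r=o(T(r))$. We add the analogous quantities for spherical targets.

\begin{definition}
Let $\nu(z_0)$ be the order of vanishing of $\dist(X(z),X(z_0))$ at $z=z_0$. For $p\in\Q$, we set $m_s(r,p)=M_r\ell_p$, and we denote by $N_1(r,p)$ the counting function of $\nu-1$ restricted to the set $\{[X]=p\}$. We denote by $N_\ram(r)$ half the counting function of the zeros of $\langle X',X'\rangle$.
\end{definition}

\begin{definition}
Let $f$ be transcendental. For a function $u\ge0$, let $[u:T]$ be the supremum of the numbers $c$ such that $u(r)\ge cT(r)$ outside a set of finite measure. We set
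$$\delta(a)=[m(\cdot,a):T],\qquad\delta_s(p)=[m_s(\cdot,p):T],\qquad\theta_s(p)=[N_1(\cdot,p):T].$$
The value $a\in\hhat$ is \emph{deficient} if $\delta(a)>0$.
\end{definition}

\begin{remark}\label{convention}
The quantity $[u:T]$ is superadditive in $u$ and it is not smaller than $\liminf u/T$. The two agree for all the defects and indices prescribed in Section \ref{sec:inverse}. Hence, if one prefers plain lower limits, Theorems \ref{main1} and \ref{main2} hold with a single change: the ``only if'' part of Theorem \ref{main2} then says that the deficient values are \emph{contained} in a union of the type described.
\end{remark}

Let $\R(r)$ stand for any quantity that is $O(\log(rT(r)))$ outside a set of finite measure. If $\xi\not\equiv0$ is a quotient of two linear forms in $X$, its characteristic is at most $2T(r)+O(1)$. The classical lemma on the logarithmic derivative \cite{Ha} then gives
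\begin{equation}\label{ldl}
M_r\log^+|\xi'/\xi|=\R(r).
\end{equation}
We will use the general form of Cartan's theorem, due to Vojta \cite{Vo} and Ru \cite{Ru}. In our notation it reads as follows.

\begin{theorem}[Cartan]\label{cartan}
Let $L$ be the linear span of $X(\cc)$ and fix finitely many vectors $w\in\cc^6$. Let $\Phi=\max_K\sum_{w\in K}\lambda_w$, where $K$ runs over the subsets for which the forms $\langle\cdot,w\rangle$ are linearly independent on $L$. Then $M_r\Phi\le2(\dim L)T(r)+\R(r)$.
\end{theorem}

Our last tool is H\"ormander's estimate for vector bundles \cite[Chapter VIII, Theorem 6.1]{De}. If $H$ is the matrix of a Hermitian metric in a holomorphic frame, we call \emph{curvature} the endomorphism $-\partial_{\bar z}(H^{-1}\partial_zH)$. Multiplying the metric by $e^{-\psi}$ adds $\frac14\Delta\psi$ to it.

\begin{theorem}[H\"ormander]\label{hormander}
Let $\mathcal E$ be a holomorphic vector bundle on $\cc$, with a smooth Hermitian metric whose curvature has all eigenvalues $\ge1$. For each smooth square integrable section $\eta$ there is a smooth square integrable section $U$ with $\partial_{\bar z}U=\eta$.
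\end{theorem}


\section{Second Main Theorem}\label{sec:smt}

Since $\langle X,X\rangle=\langle X,X'\rangle=0$, multiplying $X$ by a scalar function multiplies $\langle X',X'\rangle$ by the square of that function. In particular,
$$\langle X',X'\rangle=-2\varphi^2\,F'\cdot F'.$$
The last factor is the stem of $(f')^s$. By Proposition \ref{stem} it does not vanish identically, so that $N_\ram$ is well defined. This is the reason why the next result needs no nondegeneracy assumption.

\begin{theorem}[Second Main Theorem]\label{smt}
Let $f$ be a nonconstant semiregular function on $\hh$. If $p_1,\ldots,p_t\in\Q$ are distinct, then
\begin{equation}
\sum_{j=1}^tm_s(r,p_j)+N_\ram(r)\le2T(r)+\R(r).
\end{equation}
Moreover, $N_\ram$ is not smaller than the counting function of $\nu-1$.
\end{theorem}

\begin{proof}
For each $p\in\Q$, choose a basis $s_0,\ldots,s_5$ of linear forms on $\cc^6$ such that $s_1,\ldots,s_5$ vanish at $p$. Choose an open neighborhood $U_p$ of $p$ whose closure contains no zero of $s_0$ and no $p_j\ne p$. If the curve meets $U_p$, set $\xi_i=s_i(X)/s_0(X)$ for $1\le i\le5$. By the scaling property, $\langle X',X'\rangle/s_0(X)^2$ is a quadratic form in $\xi_1',\ldots,\xi_5'$ with constant coefficients. Taking $p=[X(z_0)]$, we see that $\langle X',X'\rangle$ has order at least $2(\nu(z_0)-1)$ at $z_0$. This is the second statement.

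When $[X]\in U_p$, we have $|s_0(X)|\le C\|X\|$ and $|\xi_i|\le C\dist(X,p)$. Hence
$$\frac{|\langle X',X'\rangle|^{1/2}}{\|X\|}\le C\dist(X,p)\max_{\xi_i\not\equiv0}\left|\frac{\xi_i'}{\xi_i}\right|,$$
while $\ell_{p_j}$ is bounded for $p_j\ne p$. Cover $\Q$ with finitely many sets $U_p$. We obtain, outside a discrete subset of $\cc$,
$$\sum_j\ell_{p_j}+\tfrac12\log|\langle X',X'\rangle|\le\log\|X\|+\sum_\xi\log^+|\xi'/\xi|+O(1),$$
where $\xi$ runs over finitely many nonzero quotients of linear forms in $X$. It remains to apply $M_r$, Jensen's formula and (\ref{ldl}).
\end{proof}

When the stem of $f$ is scalar, the curve $[X]$ lies in a conic and Theorem \ref{smt} is Nevanlinna's inequality for $F$. In Example \ref{plane}, both $T(r)$ and $m_s(r,p)$ equal $r/\pi+O(1)$ for either orientation $p$ of the omitted plane. Thus this plane exhausts the total defect $2$.

\begin{corollary}[Defect relation]\label{necessity}
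If $f$ is transcendental, then $\delta_s$ and $\theta_s$ satisfy conditions (1), (2) and (3) of Theorem \ref{main1}.
\end{corollary}

\begin{proof}
Condition (1) follows from $X(\bar z)=\overline{X(z)}$ and condition (2) from Theorem \ref{smt}. For (3), take distinct points $p_1,\ldots,p_t\neq\hat a$ with $a\in S_{p_j}$. At each point of $\Q$, at most one of $\ell_{\hat a},\ell_{p_1},\ldots,\ell_{p_t}$ exceeds a fixed constant. Lemma \ref{geometry} therefore gives
$$\lambda_a\ge2\ell_{\hat a}+\sum_j\ell_{p_j}-O(1).$$
Compare the means of the two sides, as well as their logarithmic singularities. With $u(r,p)=m_s(r,p)+N_1(r,p)$, we get
$$2u(r,\hat a)+\sum_ju(r,p_j)\le2m(r,a)+2N(r,a)+O(1)=2T(r)+O(1).\qedhere$$
\end{proof}


\section{The set of deficient values}\label{sec:structure}

We turn from spheres to values. The first part of the next argument parallels the description of the deficient vectors of an entire curve of finite order as a countable union of subspaces \cite{Sa}.

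\begin{theorem}[Structure of the deficient set]\label{structure}
Let $f$ be transcendental and let $\varepsilon>0$. The set $A_\varepsilon=\{a\in\hhat:\delta(a)\ge\varepsilon\}$ is a union of finitely many points, finitely many circles and at most $1/\varepsilon$ 2-spheres. For each non real $p\in\Q$,
\begin{equation}\label{inf}
\delta_s(p)=\inf_{a\in S_p}\delta(a).
\end{equation}
As a consequence, (\ref{sphererelation}) holds.
\end{theorem}

\begin{proof}
Let $A\subseteq A_\varepsilon$ and let $W$ be the span of $\{\hat a:a\in A\}$. We prove, by induction on $k=\dim W$, that $A$ is covered by finitely many points, circles and 2-spheres contained in $A_\varepsilon$. This is clear for $k\le2$. It follows from the inductive hypothesis if the vectors $\hat a$ lie in finitely many proper subspaces of $W$.

In the remaining case, we can choose successively $a_1,a_2,\ldots\in A$ so that any $k$ of the vectors $\hat a_j$ form a basis of $W$. Fix $t\ge k$. At each point, the $k$th largest of $\lambda_{a_1},\ldots,\lambda_{a_t}$ equals $\lambda_W+O(1)$. Thus
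$$\sum_{j=1}^t\lambda_{a_j}\le t\lambda_W+5\max_{j\le t}\lambda_{a_j}+O(1).$$
No $\langle X,\hat a_j\rangle$ vanishes identically, so Theorem \ref{cartan} yields $M_r\max_j\lambda_{a_j}\le12T(r)+\R(r)$. It follows that $[\frac12M_r\lambda_W:T]\ge\varepsilon-30/t$ for all $t$, that is,
\begin{equation}\label{generic}
[\tfrac12M_r\lambda_W:T]\ge\varepsilon.
\end{equation}
By Lemma \ref{geometry}, $k\le4$. Since $\lambda_a\ge\lambda_W-O(1)$ for $a\in V_W$, we get $A\subseteq V_W\subseteq A_\varepsilon$. This completes the induction.

If $S_p\subseteq A_\varepsilon$ is a 2-sphere, we may take $A=S_p$ in (\ref{generic}). Then $\frac12M_r\lambda_W=m_s(r,p)+O(1)$ by Lemma \ref{geometry}, whence $\delta_s(p)\ge\varepsilon$. The same identity gives $\delta(a)\ge\delta_s(p)$ for all $a\in S_p$. This proves (\ref{inf}). Each 2-sphere has two orientations, so Corollary \ref{necessity} implies (\ref{sphererelation}) and the bound $1/\varepsilon$.
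\end{proof}

The total defect of a finite set of values can also be bounded, in terms of the configuration alone. For divisors of which at most $N$ have a common point, bounds of the type $2N$ go back to Eremenko and Sodin \cite{ES}. Here the factor $2$ can often be removed.

\begin{theorem}\label{values}
Let $A\subset\hhat$ be finite. Let $N$ and $k$ be the largest numbers of points of $A$ that lie on a 2-sphere and on a circle, respectively. For each transcendental $f$,
$$\sum_{a\in A}\delta(a)\le\max\{N,6k\}.$$
If $k\le3$ and no 3-sphere contains $f(\rr)$, then the sum is at most $\max\{N,6\}$.
\end{theorem}

\begin{proof}
Since $\delta\le1$, we may suppose that $A$ does not lie on a circle. Fix $z$ and order $A$ so that $\lambda_{a_1}\ge\lambda_{a_2}\ge\ldots$ at $z$. Let $a_j$ be the first point off the circle through $a_1,a_2,a_3$. Let $S_p$ be the 2-sphere through these four points, oriented so that $\ell_p\ge\ell_{\bar p}$ at $z$. Only finitely many $p$ occur as $z$ varies. By Lemma \ref{geometry}, $\lambda_{a_j}=\ell_p+O(1)$, and $\lambda_a=O(1)$ for $a\in A\setminus S_p$. Setting $u_i=\lambda_{a_i}-\ell_p\ge-O(1)$ for $i\le3$, we get
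\begin{equation}\label{pointwise}
\sum_{a\in A}\lambda_a\le N\ell_p+ku_1+O(1).
\end{equation}

Let $L$ be the span of $X(\cc)$ and let $l=\dim L\le6$. We claim that
\begin{equation}\label{basis}
l\,\ell_p+u_1\le\Phi+O(1)
\end{equation}
for a function $\Phi$ as in Theorem \ref{cartan}. If $p\notin L$, then $\ell_p$ is bounded and this is clear. If $p\in L$, then $\bar p\in L$. The form $\langle\cdot,\hat a_1\rangle$ is nonzero on $L$ and vanishes at $\bar p$, while $\langle\bar p,p\rangle\neq0$. Hence $\langle\cdot,\hat a_1\rangle$ and $\langle\cdot,p\rangle$ are independent on $L$. Complete them to a basis of the $(l-1)$-dimensional space of forms on $L$ that vanish at $p$. Part (3) of Lemma \ref{geometry} now gives (\ref{basis}).

Therefore $\sum_a\lambda_a\le\max\{N,6k\}\,\Phi/l+O(1)$, and Theorem \ref{cartan} proves the first bound. Under the additional hypotheses, $L=\cc^6$ and $\hat a_1,\hat a_2,\hat a_3,p$ are independent. We may then replace $ku_1$ in (\ref{pointwise}) and $u_1$ in (\ref{basis}) by $u_1+u_2+u_3$, which proves the second bound.
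\end{proof}

\begin{remark}
By Theorem \ref{prescribed} below, the sum $N$ is attained for every configuration $A$. Hence $N$ is the exact maximum of the total defect whenever $N\ge6k$. We do not determine this maximum for the other configurations.
\end{remark}


\section{Quotients with prescribed behavior}\label{sec:construction}

The functions we are going to build imitate a different model in each of a sequence of horizontal bands. Distributing the targets with given frequencies among the strips of $\exp(e^z)$ is an idea of Fuchs and Hayman \cite{FH}. We glue the models by means of Theorem \ref{hormander}.

For $n\ge1$, set $y_n=100\pi n^2$ and $B_n=\{y_n\le y\le y_{n+1}\}$. On $B_n$, let $\rho$ be the distance from the boundary. The \emph{core} of $B_n$ is $C_n=\{z\in B_n:\rho\ge11\}$. We fix a point $b\in\hh$.

\begin{definition}
A \emph{datum} is a quadruple $D=(p,p',\tau,\tau')\in\Q^2\times\{0,1\}^2$ such that, for unit vectors $p,p'$, the number
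$$K(D)=|\langle p,p'\rangle|^{-1}+|\langle p,\hat b\rangle|^{-1}+|\langle p',\hat b\rangle|^{-1}$$
is finite. A sequence of data $D_n=(p_n,p_n',\tau_n,\tau_n')$ is \emph{tame} if $K(D_n)=O(n)$.
\end{definition}

Given a tame sequence, we write $w=e^z$ and
$$\alpha_n=(e^{w/n}+\imath\tau_ne^{-w/n})^n,\qquad\beta_n=(e^{-w/n}+\imath\tau_n'e^{w/n})^n.$$
The two expressions in parentheses are independent linear combinations of $e^{\pm w/n}$, with determinant $1+\tau_n\tau_n'$. Hence
\begin{equation}\label{size}
\log\max\{|\alpha_n|,|\beta_n|\}=e^x|\cos y|+O(n).
\end{equation}
Let $P_n,P_n'$ be the projections associated to $\cc^4=E_{p_n}\oplus E_{p_n'}$. By Cramer's rule, their norms are $O(n)$. Let $u_0$ be the first row of the matrix $(1\,|\,b)$, so that $u_0\wedge\sigma u_0=\hat b$. Set
$$\xi_n=P_nu_0\wedge P_n\sigma u_0,\qquad\xi_n'=P_n'u_0\wedge P_n'\sigma u_0.$$
These are multiples of $p_n,p_n'$, and $\hat b-\xi_n-\xi_n'$ lies in $E_{p_n}\wedge E_{p_n'}$, which is orthogonal to $p_n$ and $p_n'$. Thus
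\begin{equation}\label{xi}
\xi_n=\frac{\langle\hat b,p_n'\rangle}{\langle p_n,p_n'\rangle}p_n,\qquad\xi_n'=\frac{\langle\hat b,p_n\rangle}{\langle p_n,p_n'\rangle}p_n',
\end{equation}
and both norms lie between $1/(Cn)$ and $Cn$. Here and below, the constants do not depend on $n$ or $z$.

\begin{theorem}[Gluing]\label{gluing}
For each tame sequence there is an entire map $Y:\cc\to\cc^4$ such that $Z=Y\wedge Y^\sigma$ satisfies $\log\|Z\|\le C(e^x+e^{|z|/4})$ in $\cc$ and, for all large $n$,
\begin{equation}\label{model}
Z=\gamma_n^2\left(\beta_n^2\,c\,\xi_n+\alpha_n\beta_n\,v+\alpha_n^2\,c'\xi_n'\right)\quad\text{in }C_n.
\end{equation}
Here $\gamma_n,c,c'$ and $v\in E_{p_n}\wedge E_{p_n'}$ are holomorphic, $0\le\log|\gamma_n|\le Ce^{|z|/4}$, and
\begin{equation}\label{errors}
|c-1|+|c'-1|+\|v-(\hat b-\xi_n-\xi_n')\|=O(e^{-|z|/2}).
\end{equation}
\end{theorem}

\begin{proof}
Choose smooth functions $\chi_1,\chi_2,\chi_3$ of $\rho$ that increase from $0$ to $1$ on the intervals $[1,2]$, $[3,\frac72]$, $[8,9]$ respectively, and are constant on either side.

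\emph{The bundle.} Where $3\le\rho\le\frac72$, the distance from $y$ to $\pi\zz$ is less than $\pi/4$. So $\zeta=w/n$ lies in the double sector $|\mathrm{Im}\,\zeta|\le|\mathrm{Re}\,\zeta|$. In this sector the functions $e^{\pm\zeta}+\imath e^{\mp\zeta}$ have no zeros, their moduli are comparable to $e^{|\mathrm{Re}\,\zeta|}$, and their logarithmic derivatives are bounded. Therefore, for either value of $\tau_n$,
\begin{equation}\label{collar}
\log|\alpha_n|=O(e^x+n),\qquad\nabla\log|\alpha_n|=O(e^x)\qquad(3\le\rho\le\tfrac72),
\end{equation}
and similarly for $\beta_n$.

Consider the sheaf of holomorphic germs $Y$ with values in $\cc^4$ such that $P_nY/\beta_n$ and $P_n'Y/\alpha_n$ are holomorphic on $B_n\cap\{\rho>3\}$ for all $n$, and such that the same holds for $Y^\sigma$. It is locally free of rank $4$, so it defines a holomorphic vector bundle $\mathcal E$. For $z\in B_n$, set
$$|u|_z^2=(1-\chi_1)\|u\|^2+\chi_1\left(|\beta_n|^{-2\chi_2}\|P_nu\|^2+|\alpha_n|^{-2\chi_2}\|P_n'u\|^2\right).$$
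Set $|u|_z=\|u\|$ for $0\le y\le y_1$ and $|u|_z=|\sigma u|_{\bar z}$ for $y<0$. This is a smooth metric on $\mathcal E$: where $\rho\ge\frac72$, it is constant in the trivialization $(P_nY/\beta_n,P_n'Y/\alpha_n)$.

\emph{The curvature.} By symmetry it suffices to consider $y\ge0$. The metric is flat, except in two zones. Where $1\le\rho\le2$, its matrix is at least $\frac12$ and has first and second derivatives $O(n^2)$. So the eigenvalues of the curvature are $O(n^4)=O(|z|^2)$. Where $3\le\rho\le\frac72$, the eigenvalues are $\frac12\Delta(\chi_2\log|\alpha_n|)$ and $\frac12\Delta(\chi_2\log|\beta_n|)$. They are $O(e^x+n)$ by (\ref{collar}).

Take the function equal to $|\sin y|$ on $[-\pi,\pi]$ and to $0$ elsewhere. The operator $d^2/dy^2+1$ maps it to a sum of positive masses at $0,\pm\pi$. Convolve it with a smooth even function that is positive on $(-\pi,\pi)$ and zero elsewhere. The result $\phi_0\ge0$ is supported in $[-2\pi,2\pi]$, and $\phi_0''+\phi_0>0$ on $(-2\pi,2\pi)$. Set
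$$\psi=C_0\Big(e^x\sum_{n\ge1}\phi_0(|y|-y_n)+|z|^4+|z|^2\Big).$$
The first term in parentheses is subharmonic, its Laplacian is at least $e^x/C$ where $\rho\le4$, and it vanishes where $\rho\ge7$. For $C_0$ large, the metric $|\cdot|_z^2e^{-\psi}$ thus fulfills the hypothesis of Theorem \ref{hormander}.

\emph{The approximate solution.} Let $\kappa_n=\pi/(y_{n+1}-y_n-20)$, which is comparable to $1/n$ and less than $1/100$. Set
$$\gamma_n(z)=\exp\Big(n^{16}\cosh\big(\kappa_n(z-\tfrac\imath2(y_n+y_{n+1}))\big)\Big).$$
In $B_n$ we have $\log|\gamma_n|=n^{16}\cosh(\kappa_nx)\sin(\kappa_n(\rho-10))\le Ce^{|z|/4}$, and $|\gamma_n|\le1$ where $\rho\le10$. In the core $C_n$,
\begin{equation}\label{gamma}
\log|\gamma_n|\ge C^{-1}n^{16}\kappa_n^6(1+|x|)^5\ge|z|^5/C'.
\end{equation}
Define a smooth section $Y_0$ of $\mathcal E$ by requiring that it vanish for $|y|\le y_1$ and that
$$Y_0=\chi_3\gamma_n(\beta_nP_n+\alpha_nP_n')u_0,\qquad Y_0^\sigma=\chi_3\gamma_n(\beta_nP_n+\alpha_nP_n')\sigma u_0\qquad\text{in }B_n.$$
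The second formula prescribes $Y_0$ in the lower half-plane. The section $\partial_{\bar z}Y_0$ is supported in the zones $8\le\rho\le9$ and in their reflections, where $|\partial_{\bar z}Y_0|_z=O(n)$. By Theorem \ref{hormander}, there is a section $U$ with $\int_\cc|U|_z^2e^{-\psi}<\infty$ such that $Y=Y_0-U$ is holomorphic. The section $U^\sigma$ satisfies the same integral bound.

\emph{The estimates.} By (\ref{size}), $\|u\|\le\exp(e^x+C|z|+C)\,|u|_z$ for all $u$. The mean value inequality for $Y$ on unit discs then gives $\log\|Y\|\le C(e^x+e^{|z|/4})$, whence the global bound for $Z$.

On the unit disc centered at a point of $C_n$, the maps $P_nU/\beta_n$ and $P_n'U/\alpha_n$ are holomorphic and $\psi=O(|z|^4)$. Their norms at the center are therefore at most $\exp(C|z|^4)$. By (\ref{gamma}), for large $n$ we can write $Y=\gamma_n(\beta_nu+\alpha_nu')$ in $C_n$, where $u\in E_{p_n}$ and $u'\in E_{p_n'}$ are holomorphic and
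$$u=P_nu_0+O(e^{-|z|}),\qquad u'=P_n'u_0+O(e^{-|z|}).$$
The same holds for $Y^\sigma$, with $\sigma u_0$ in place of $u_0$. Expanding $Y\wedge Y^\sigma$ and recalling that $n^2\le|z|$, we obtain (\ref{model}) and (\ref{errors}).
\end{proof}

To read off the value distribution, we need to average over the cores. Set $\Theta(r)=\frac2\pi M_re^x$, which is comparable to $e^r/\sqrt r$. Densities of sets of integers are natural densities. A \emph{nodal line} of $C_n$ is a line $y=y_0$ in $B_n$ with $y_0\in\frac\pi2+\pi\zz$ and $\rho\ge12$.

\begin{lemma}\label{average}
Let $\mathcal N\subseteq\nn$ have density $d$, and let $\mathbf 1_{\mathcal N}$ be the indicator function of $\bigcup_{n\in\mathcal N}C_n$.
\begin{enumerate}
\item[(1)] If $k$ is continuous and $2\pi$-periodic with mean value $k_0$, then $M_r(\mathbf 1_{\mathcal N}\,e^xk(y))=(\frac\pi4dk_0+o(1))\Theta(r)$.
\item[(2)] Let $\mu$ be a positive measure on $\cc$. Suppose that, for all large $n\in\mathcal N$, all nodal lines $y=y_0$ of $C_n$ and all $t\ge0$, it gives mass at least $e^t/\pi-Cn$ to $\{0\le x\le t,\ |y-y_0|<1\}$. Then $\int\log^+(r/|z|)\,d\mu\ge(d/2-o(1))\Theta(r)$.
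\end{enumerate}
\end{lemma}

\begin{proof}
On the upper half of the circle $|z|=r$, outside the arc where $x>0$ and $y\le r^{2/3}$, we have $x\le r-r^{1/3}/2$. This part contributes $o(\Theta)$. On the arc, the angular element is $(1+o(1))dy/r$ and $e^x$ equals $\omega(y)=\exp\sqrt{r^2-y^2}$. In particular,
\begin{equation}\label{theta}
\Theta(r)=\frac{2+o(1)}{\pi^2r}\int_0^{r^{2/3}}\omega(y)\,dy.
\end{equation}
The weight $\omega$ is decreasing, and $\omega(0)$ is $O(r^{-1/2})$ times its integral. By integration by parts, if a bounded function has a limiting mean value on the intervals $[0,t]$, then its $\omega$-weighted mean has the same limit. The width of $C_n$ is an affine function of $n$, so partial summation shows that $\mathbf 1_{\mathcal N}k$ has mean value $dk_0$. This proves (1).

For (2), take a nodal line with $y_0\le r^{2/3}$ and let $t_0=\sqrt{r^2-(y_0+1)^2}$. Integrating by parts, we see that the strip around it contributes at least
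$$\int_0^{t_0}\Big(\frac{e^t}\pi-Cn\Big)\frac{t\,dt}{t^2+(y_0+1)^2}=(1+o(1))\frac{e^{t_0}}{\pi r}=\frac{1+o(1)}{\pi^2r}\int_{y_0-\pi/2}^{y_0+\pi/2}\omega(y)\,dy,$$
uniformly in $y_0$. The intervals on the right fill a subset of $[0,\infty)$ whose indicator function has mean value $d$. We conclude by summing and using (\ref{theta}).
\end{proof}

\begin{proposition}\label{distribution}
In the situation of Theorem \ref{gluing}, $Z$ is an entire multiple of the lift of a transcendental semiregular function $f=g^{-*}*h$, and $T(r)\le(1+o(1))\Theta(r)$. For all large $n$:
\begin{enumerate}
\item[(1)] $Z$ has no zeros in $C_n$;
\item[(2)] if $\tau_n=0$, then $\ell_{p_n}\ge e^x(|\cos y|-\cos y)-O(n)$ in $C_n$;
\item[(3)] if $\tau_n=1$, then on each nodal line of $C_n$ there are at least $e^t/(\pi n)-O(1)$ points with $0\le x\le t$ at which $[X]=p_n$ and $\nu\ge n$.
\end{enumerate}
Statements (2) and (3) also hold for $p_n',\tau_n'$, with $|\cos y|+\cos y$ in (2).
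\end{proposition}

\begin{proof}
Let $A_n=\max\{|\alpha_n|,|\beta_n|\}$. Pairing (\ref{model}) with $p_n$ and $p_n'$, and using (\ref{xi}), gives the first of the inequalities
$$|\gamma_n|^2A_n^2/(Cn)\le\|Z\|\le Cn|\gamma_n|^2A_n^2\qquad\text{in }C_n,$$
while the second is immediate. This proves (1). It also gives
$$\dist(Z,p_n)\le Cn^2|\alpha_n|/A_n,\qquad\dist(Z,p_n')\le Cn^2|\beta_n|/A_n.$$
If $\tau_n=0$, then $\alpha_n=e^w$ and (2) follows from (\ref{size}). If $\tau_n=1$, then $\alpha_n$ has a zero of order $n$ wherever $w\in\imath\pi n(\zz-\frac14)$, and (3) follows. The argument for $p_n'$ is the same.

For a fixed large $n$, the distinct points $p_n,p_n'$ are thus both cluster values of $[Z]$ at infinity. So $[Z]$ is not rational, and Remark \ref{quotient} provides $f$.

Finally, $2T(r)\le M_r\log\|Z\|+O(1)$ by Jensen's formula. We have $\log\|Z\|\le2e^x|\cos y|+O(e^{r/4})$ on the cores with $n$ large and on their reflections, and $\log\|Z\|\le Ce^x+O(e^{r/4})$ elsewhere. Lemma \ref{average} with $d=1$, applied to $k=|\cos|$ and to $k=1$, bounds the two contributions by $(2+o(1))\Theta$ and $o(\Theta)$.
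\end{proof}

Tame sequences with given frequencies are easy to find.

\begin{lemma}\label{sampling}
Let $\mathbf P$ be a Borel probability measure on the space of data, and let $\mathcal F$ be a countable family of Borel sets. There is a tame sequence with the following property: for all $F\in\mathcal F$, all open sets $U$ and all $\eta>0$, we have $D_n\in F\cap U$ along a set of indices whose density exists and exceeds $\mathbf P(F\cap U)-\eta$.
\end{lemma}

\begin{proof}
It suffices to treat the finite unions $U$ of members of a countable base. By the strong law of large numbers, almost every sequence of independent samples visits each of the countably many sets $F\cap U$ and $\{K>m\}$, $m\in\nn$, with density equal to its probability. For such a sequence, $\{n:K(D_n)>n\}$ has density $0$. Replace $D_n$ by $D_1$ for these $n$.
\end{proof}


\section{The inverse problem}\label{sec:inverse}

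Each band serves two targets $p,p'$, which must satisfy $\langle p,p'\rangle\ne0$. Condition (3) of Theorem \ref{main1} is exactly what is needed to arrange the targets in such pairs.

Let $\mathcal S$ be a countable set consisting of 2-spheres, of points of $\hhat$ and of one extra symbol $\diamond$. We call $S,S'\in\mathcal S$ \emph{compatible} in three cases: $S=S'$ is a 2-sphere; one of them is a point not contained in the other; one of them is $\diamond$.

\begin{lemma}\label{matching}
Let $\mu$ be a probability measure on $\mathcal S$. Suppose that, for each point $a\in\mathcal S$, the elements compatible with $a$ have total mass at least $\mu(a)$. Then there is a probability measure $\Pi$ on the compatible pairs with both marginals equal to $\mu$.
\end{lemma}

\begin{proof}
Consider the symmetric measures on $\mathcal S^2$ with marginals $\mu$ that are carried by the compatible pairs and by the pairs $(a,a)$, where $a$ is a point. They form a compact subset of $\ell^1(\mathcal S^2)$, which contains the diagonal measure. Choose $\Pi$ in this set minimizing $\sum_a\Pi(a,a)$, and suppose $\Pi(a,a)>0$ for some point $a$.

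Write $[S,S']$ for the sum of the unit masses at $(S,S')$ and $(S',S)$. Assume that $\Pi(S,S')>0$ for some $S$ compatible with $a$ and some $S'\ne a$. If $S'$ is compatible with $a$, add to $\Pi$ a small positive multiple of
$$[a,S]+[a,S']-[a,a]-[S,S'].$$
Otherwise $S'$ is a 2-sphere, and we add a small positive multiple of
$$2[a,S]+[S',S']-[a,a]-2[S,S'].$$
Both operations preserve the marginals and contradict minimality. Hence the elements compatible with $a$ are paired with $a$ only. Their total mass is then at most $\mu(a)-\Pi(a,a)$, against the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The conditions are necessary by Corollary \ref{necessity}. Conversely, suppose that they hold. Let $\mathcal S$ consist of $\diamond$ and of the countably many $S_p$ with $e(p)>0$. Choose $b\in\hh$ outside all these $S_p$. Set
$$\mu(S)=\frac12\sum_{p:\,S_p=S}e(p),\qquad\mu(\diamond)=1-\frac12\sum_{p\in\Q}e(p).$$
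Condition (3) says that $2\mu(a)+\sum_S\mu(S)\le1$, where $S$ runs over the 2-spheres through $a$. This is the hypothesis of Lemma \ref{matching}, which provides a measure $\Pi$.

We define a random datum, and we call $(p,\tau)$ and $(p',\tau')$ its two \emph{ends}. Draw $(S,S')$ according to $\Pi$. If $S\ne\diamond$, take $p$ with $S_p=S$, and let $\tau=1$ with probability $\theta(p)/e(p)$. If $S=\diamond$, draw $p$ according to the normalized volume of $\Q$ and let $\tau=1$. Treat $S'$ in the same way, with independent draws, taking $p'=\bar p$ when $S=S'$ is a 2-sphere. By compatibility and by the choice of $b$, $K$ is almost surely finite.

Let $\mathcal F$ consist of the events that a given end equals $(p,\tau)$, where $e(p)>0$, and of the events that a given end lies in $\{e=0\}\times\{1\}$. Lemma \ref{sampling} yields a tame sequence, and Proposition \ref{distribution} a function $f$.

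Let $e(p)>0$ and let $d(p)$ be the expected number of ends equal to $(p,0)$. By construction $d(p)+d(\bar p)=2\delta(p)$, whether $p$ is real or not. The functions $|\cos y|\pm\cos y$ have mean value $2/\pi$. Since $p_n\neq p_n'$, Proposition \ref{distribution} and Lemma \ref{average} show that the upper half-plane contributes at least $(d(p)/2-o(1))\Theta$ to $m_s(r,p)$. By symmetry, the lower one contributes at least $(d(\bar p)/2-o(1))\Theta$. Hence
$$m_s(r,p)\ge(\delta(p)-o(1))\Theta(r).$$
For the ends with $\tau=1$, apply part (2) of Lemma \ref{average}, giving mass $n$ to each point found in part (3) of Proposition \ref{distribution}. Since $(n-1)/n\to1$, we get in the same way
$$N_1(r,p)\ge(\theta(p)-o(1))\Theta(r).$$
As $T\le(1+o(1))\Theta$, we have $\delta_s\ge\delta$ and $\theta_s\ge\theta$, even for plain lower limits.

Now let $\mathcal P\subset\Q$ be any finite set invariant under conjugation. The expected number of ends $(p,1)$ with $e(p)=0$ and $p\notin\mathcal P$ is $2\mu(\diamond)$. The same count in both half-planes, together with the last statement of Theorem \ref{smt}, gives
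$$N_\ram(r)\ge\sum_{p\in\mathcal P}N_1(r,p)+(2\mu(\diamond)-o(1))T(r).$$
Theorem \ref{smt} then implies
$$\sum_{p\in\mathcal P}(\delta_s(p)+\theta_s(p))\le2-2\mu(\diamond)=\sum_{p\in\Q}(\delta(p)+\theta(p)).$$
Since $\mathcal P$ is arbitrary, the inequalities $\delta_s\ge\delta$ and $\theta_s\ge\theta$ are equalities at every point of $\Q$.
\end{proof}

By letting the spheres turn around a circle or a point, we can control the defects of all values at once.

\begin{theorem}\label{prescribed}
Let $\{V_j\}$ be a finite or countable family of points, circles and 2-spheres of $\hhat$, and let $\delta_j>0$ with $\sum_j\delta_j=1$. There is a transcendental semiregular function on $\hh$ such that, for every $a\in\hhat$,
$$\lim_{r\to\infty}\frac{m(r,a)}{T(r)}=\sum_{j:\,a\in V_j}\delta_j.$$
\end{theorem}

\begin{proof}
Choose $b\in\hh$ outside all $V_j$. Draw an index $j$ with probability $\delta_j$. Let $S_p$ be the 2-sphere through $V_j$ and through three, one or no independent Gaussian points of $\hh$, according as $V_j$ is a point, a circle or a 2-sphere. Orient it at random. A given point outside $V_j$ almost surely misses this sphere. Hence the probability that $a\in S_p$ is $\Delta(a)=\sum_{j:\,a\in V_j}\delta_j$, and $(p,\bar p,0,0)$ is almost surely a datum.

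Let $\mathcal F$ consist of the set of all data of this form and, for each finite set $J$ of indices, of its subset where $S_p\supseteq V_j$ for some $j\in J$. Construct $f$ by Lemma \ref{sampling} and Proposition \ref{distribution}, and fix $a\in\hhat$.

If $n$ is large and $a\in S_{p_n}$, then $\lambda_a\ge\max\{\ell_{p_n},\ell_{\bar p_n}\}\ge2e^x|\cos y|-O(n)$ in $C_n$. This happens along sets of indices of density arbitrarily close to $\Delta(a)$. Lemma \ref{average}, used in both half-planes, gives
\begin{equation}\label{lowerm}
m(r,a)\ge(\Delta(a)-o(1))\Theta(r).
\end{equation}

Next, let $0\le d<1-\Delta(a)$. For small $\eta>0$, there is a set $\mathcal N$ of density at least $d$ along which $D_n=(p_n,\bar p_n,0,0)$, $K(D_n)<1/\eta$ and $|\langle p_n,\hat a\rangle|>\eta\|p_n\|$. For large $n\in\mathcal N$, at the points of $C_n$ where $\mathrm{Re}\,w$ stays in a fixed bounded interval, (\ref{model}) and (\ref{errors}) give
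$$\gamma_n^{-2}\langle Z,\hat a\rangle=Q_n(w)+O(e^{-|z|/2}),\qquad Q_n(w)=s_ne^{-2w}+t_n+s_n'e^{2w}.$$
Here $s_n=\langle\xi_n,\hat a\rangle$, $s_n'=\langle\xi_n',\hat a\rangle$ and $t_n=\langle\hat b,\hat a\rangle-s_n-s_n'$. By (\ref{xi}), these numbers and the inverses of $s_n,s_n'$ are bounded on $\mathcal N$. Thus
$$Q_n(w)=s_n'e^{-2w}(e^{2w}-e^{2w_1})(e^{2w}-e^{2w_2})$$
with $w_1,w_2$ bounded. Consider the union of the discs of radius $\frac12$ centered at the zeros $w_1+\imath\pi\zz$ and $w_2+\imath\pi\zz$. Each component consists of at most two discs, and $|Q_n|\ge1/C$ on its boundary.

The map $w=e^z$ sends the strip $|y-y_0|<1$ around a nodal line conformally onto a sector around an imaginary half-axis. This sector contains all but $O(1)$ of the components along that half-axis. By Rouch\'e's theorem, for large $n\in\mathcal N$ the function $\langle Z,\hat a\rangle$ has at least $2e^t/\pi-O(1)$ zeros in the strip with $0\le x\le t$. They are zeros of $\langle X,\hat a\rangle$, because $Z\ne0$ in $C_n$. Giving mass $\frac12$ to each zero and applying Lemma \ref{average} in both half-planes, we find $N(r,a)\ge(d-o(1))\Theta(r)$. Therefore
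\begin{equation}\label{lowerN}
N(r,a)\ge(1-\Delta(a)-o(1))\Theta(r),
\end{equation}
which is also true, trivially, when $\Delta(a)=1$.

By (\ref{fmt}), $m(r,a)+N(r,a)=T(r)+O(1)\le(1+o(1))\Theta(r)$. So (\ref{lowerm}) and (\ref{lowerN}) are asymptotic equalities and $T/\Theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set of deficient values is $\bigcup_nA_{1/n}$. By Theorem \ref{structure}, it has the required form and (\ref{sphererelation}) holds. Theorem \ref{prescribed} realizes every nonempty set of this form. When the $V_j$ are distinct 2-spheres, it also gives equality in (\ref{sphererelation}). The empty set is realized by the function whose stem is a Weierstrass function $\wp$ that is real on $\rr$. Indeed, up to $O(1)$, its $m(r,x+Iy)$ and $m(r,\infty)$ are the classical proximity functions of $\wp$ at $x+\imath y$ and at $\infty$, which are $o(T(r))$.
\end{proof}


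\end{document}
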